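\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\Etime}{\mathsf{E}}
\newcommand{\perm}{\mathrm{perm}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\qed}{\mbox{Q.E.D.}}

\begin{document}
\title{Self-Reduction and The Flip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short proof of Mulmuley's flip theorems. These say that
(1) arithmetic hardness of the function $E(X)$ associated with $NP$, or of the
permanent, together with black-box derandomization of identity testing, yields
certificates of hardness that can be constructed, verified and decoded in
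polynomial time, and (2) the strong forms of these hypotheses yield explicit
linear separators for the orbit closures of geometric complexity theory. The
original proof rests on characterization by symmetries. We replace it by an
elementary self-reduction of $E(X)$ with a constant number of queries. The
auxiliary conjectures of the original proof are not needed, and (1) is proved
without algebraic geometry.
\end{abstract}

\section{Introduction}

The flip theorems of Mulmuley \cite{flip} turn an arithmetic lower bound into an
explicit one. Suppose that a polynomial $f$ has no small circuit, and that
hitting sets for small circuits can be constructed in polynomial time. The
conclusion is that one can construct in polynomial time a single short list of
inputs on which every small circuit makes an error, and that such lists have
several further properties (cf.\ Section~\ref{sflip}). Here $f$ is the
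permanent or, in the main case, the product $E(X)$ of exponentially many
determinants that Mulmuley and Sohoni \cite{GCT1} associate with $NP$. This
article reproves the main result of \cite{flip}, namely Theorems 4.2, 4.3 and
9.2 there, along with the companion Lemma 4.1. The boolean and uniform variants
are not considered.

We keep the plan of \cite{flip}. One finds a few identities that determine $f$,
each involving $O(1)$ values of $f$, and checks them on a hitting set. The
simplification lies in the three steps that carry out this plan.

\begin{enumerate}
\item {\em The identities.} In \cite{flip} these express the symmetries of
$E(X)$. The proof that they determine $E(X)$ uses the Nullstellensatz,
irreducibility of the determinant, and generators for the general linear group
and for a wreath product. We use instead
\[ E(X)^k=\prod_{j=1}^k E(\pi_{ij}X), \]
where $k$ is a constant and $\pi_{ij}$ copies one column of $X$ over $k-1$
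others. Iterating this identity reduces $E(X)$ to single determinants.

\item {\em Many disjoint certificates.} In \cite{flip} these come from
combinatorial designs and additional conjectures (7.2 and 7.5 there), or from
additional clauses in the derandomization hypothesis. We take one hitting set
and move it by the maps $X\mapsto 2^mX+sJ$, with $J$ the all-ones matrix.

\item {\em Separation from the closure.} In \cite{flip} this uses
homogenization, constructible sets, comparison of the Zariski and complex
topologies, and elimination theory. We use compactness of the unit sphere.
\end{enumerate}

Two points in \cite{flip} need care. One is the cost of evaluating circuits in
the weak setting, which qualifies one clause of our statement (cf.\ the
discussion after Theorem~\ref{tweak}). The other is the definition of the
separator for orbit closures, which needs a small repair (cf.\
Section~\ref{sgeom}).

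Besides \cite{flip}, the closest earlier works are Grochow's thesis
\cite{grochow}, which gives an account of the flip theorem, and the flip theorem
of Gupta and Saha \cite{gupta} for design polynomials. Both proceed through
symmetries. That any suitable system of identities would serve is already noted
in Section 11 of \cite{flip}. Testing a circuit for the permanent by Laplace
expansion is from Kabanets and Impagliazzo \cite{KI}; we only split that
expansion into single terms. Self-reducibility is also the usual way to find a
counterexample to one given boolean circuit or algorithm \cite{atserias,CJSW}.
Our identity for $E(X)$ is analogous to the self-reduction of SAT, but we have
not found it in the literature. Indeed, Section 7.2 of \cite{flip} reports that
no way was known to obtain a flip theorem for $E(X)$ from self-reducibility. The
compactness argument is a standard one; cf.\ the robust hitting sets of
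\cite{FS} for a quantitative relative. The passage from hitting sets to
morphisms on orbit closures is developed in \cite{GCT5}.

Sections~\ref{sproblems} and \ref{sflip} fix the definitions, and
Section~\ref{smain} states the flip theorems. The identities are in
Section~\ref{sself}, the proofs in Section~\ref{sproof}, and the consequence for
orbit closures in Section~\ref{sgeom}.

\section{The arithmetic problems} \label{sproblems}

\subsection{The hardness conjectures}

Fix a constant $k\ge 3$. Let $X$ be an $n\times kn$ variable matrix whose columns
form $n$ blocks, the $i$-th block being $X_i^1,\ldots,X_i^k$. For
$\sigma:\{1,\ldots,n\}\to\{1,\ldots,k\}$ put
\[ {\det}_\sigma(X)=\det\big(X_1^{\sigma(1)},\ldots,X_n^{\sigma(n)}\big),
\qquad\mbox{and let}\qquad E(X)=\prod_\sigma {\det}_\sigma(X). \]
For the permanent, $X$ is an $n\times n$ variable matrix. We write $f=f_n$ for
either function.

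Circuits have nodes $+,-,*$ of fan-in two, so a circuit with at most $m$ nodes
has degree at most $2^m$. The class $\cC_m$ of easy polynomials, in whichever
variables are under discussion, depends on the {\em setting}.
\begin{itemize}
\item {\em Weak arithmetic:} the polynomials computed by circuits over $\Z$ (or
$\Q$) of total bit size at most $m$.
\item {\em Arithmetic:} the polynomials computed by circuits over $\C$ with at
most $m$ nodes.
\item {\em Strong arithmetic:} the closure of the preceding class, in the complex
topology on polynomials of degree at most $2^m$.
\end{itemize}
There are three {\em problems} in each setting. The arithmetic $P$ vs.\ $NP$
problem has $f=E$, and the hardness problem for the permanent has $f=\perm$. The
permanent vs.\ determinant problem has $f=\perm$, with circuits replaced by
determinants of matrices of affine linear forms. The parameter $m$ then bounds
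the order of the matrix, and in the weak setting also its total bit size.

Call $(n,m)$ a {\em hard pair} if $f_n\notin\cC_m$. The hardness conjectures say
that $(n,m)$ is hard when $n$ is large and $m$ is small, that is, polynomial or
quasi-polynomial in $n$. Our results hold for each hard pair separately, and so
apply to either meaning of small.

\subsection{The derandomization hypothesis}

For each problem and setting we use the following hypothesis on its class.

\medskip\noindent {\bf (D):} Given $N$ and $M$, one can construct in $\poly(N,M)$
time a {\em hitting set} for $\cC_M$, that is, a set $H\subseteq\Z^N$ such that
no nonzero $N$-variate member of $\cC_M$ vanishes on all of $H$.

\medskip This is part of the hypothesis in Sections 7.4 and 8.1 of \cite{flip},
which also asks for many disjoint hitting sets and for a verification algorithm.
By Fact~\ref{fdet}~(a) below, (D) for circuits implies (D) for determinants.

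In the weak setting \cite{flip} also allows the assumption that the class
$\Etime=\mathrm{DTIME}(2^{O(u)})$ has no subexponential size circuits, in the
sense of \cite{IW}:

\medskip\noindent {\bf (IW):} Some language in $\Etime$ requires boolean circuits
of size $2^{\Omega(u)}$ for all large input lengths $u$.

\subsection{Standard facts}

\begin{fact} \label{fdet}
(a) \cite{berk} The $u\times u$ determinant has a circuit with constants
$0,\pm1$ that can be constructed in $\poly(u)$ time.

\noindent (b) \cite{MV,valiant} The sum and the product of two determinants of
affine linear matrices are again such determinants, of polynomially larger
order. Integer or rational coefficients stay so, with polynomial growth in total
bit size.
\end{fact}
Part (b) is the usual translation of determinants into algebraic branching
programs and back. The next fact is needed only to accommodate (IW).

\begin{fact} \label{frandom}
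(a) \cite{schonhage,IM} A randomized polynomial time algorithm, given a circuit
over $\Z$ without variables, accepts with probability at least $3/4$ if its
value is nonzero, and never accepts otherwise. (This extends to $\Q$ by keeping
numerators and denominators separately.)

\noindent (b) \cite{IW} Under (IW) one can list, in $\poly(u)$ time, strings of
length $u$ such that every boolean circuit of size at most $u$ that accepts at
least half of $\{0,1\}^u$ accepts a listed string.
\end{fact}

\section{Explicit proofs} \label{sflip}

A {\em global obstruction set} for $(n,m)$ is a set of inputs that contains, for
every $P\in\cC_m$, a {\em counterexample}: an input $a$ with $P(a)\ne f(a)$.
Following \cite{flip}, a hardness conjecture has an {\em explicit proof} if there
are sets $\cO_{n,m}$ of bit strings, called obstructions, with the properties
below whenever $m$ is small. Polynomial means polynomial in $n$, $m$ and the
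length of the given string $s$, if there is one.

\begin{description}
\item[F0 (Short):] $\cO_{n,m}$ contains a string of length $\poly(n,m)$.
\item[F1 (Easy to decode):] (a) From $s\in\cO_{n,m}$ one can compute in
polynomial time a global obstruction set $S_{n,m}(s)$. (b) Given also
$P\in\cC_m$, one can compute in polynomial time a subset of $S_{n,m}(s)$ of size
$O(1)$ that contains a counterexample to $P$.
\item[F2 (Rich):] There are $2^{\Omega(m)}$ strings $s\in\cO_{n,m}$ of length
$\poly(n,m)$ whose sets $S_{n,m}(s)$ are pairwise disjoint.
\item[F3 (Easy to verify):] Membership in $\cO_{n,m}$ is decidable in polynomial
time.
\item[F4 (Easy to construct):] A member of $\cO_{n,m}$ can be found in polynomial
time.
\end{description}

In the arithmetic and strong settings $P$ can have arbitrary complex
coefficients. So, as in \cite{flip}, F1~(b) refers there to the {\em unit-cost
model}, in which $P$ is an oracle and each arithmetic operation or zero test
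takes one step. All other running times count bit operations.

For $S_{n,m}(s)=\{a_1,\ldots,a_l\}$, let $\psi_s$ be the linear map
$P\mapsto(P(a_1),\ldots,P(a_l))$. The geometric property is:

\begin{description}
\item[G:] For every $s\in\cO_{n,m}$, the point $\psi_s(f)$ lies outside the
closure of $\psi_s(\cC_m)$ in $\C^l$.
\end{description}

\section{Main results} \label{smain}

\subsection{Weak arithmetic setting}

\begin{theorem}[Flip, weak arithmetic] \label{tweak}
Take any of the three problems in the weak setting, and assume (IW) or (D). Then
there is an obstruction family that satisfies F0--F4 at every hard pair $(n,m)$.
Thus the hardness conjecture, if true, has an explicit proof.

Here F1~(b) always holds in the unit-cost model. It holds in polynomial bit time
under (IW), more generally if identity testing for circuits over $\Z$ is in
deterministic polynomial time, and always for the permanent vs.\ determinant
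problem.
\end{theorem}

The last paragraph is needed because a circuit of bit size $m$ can compute
integers with exponentially many bits. The proof in \cite{flip} faces the same
issue, and evaluates modulo a prime chosen by the derandomized identity test. It
is written under (IW), the variant with hitting sets being left to the reader. If
derandomizing identity testing is understood to include this choice of modulus,
then Theorem~\ref{tweak} gives F1~(b) in bit time for that variant too. If it
supplies only the integer points of (D), then for the two circuit problems we
obtain F1~(b) only at unit cost, and neither our argument nor the one in
\cite{flip} gives more. No other property is affected.

\subsection{Arithmetic and strong arithmetic settings}

\begin{theorem}[Flip, arithmetic] \label{tarith}
Take any of the three problems in the arithmetic or the strong arithmetic
setting, and assume (D) in that setting. Then there is an obstruction family that
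satisfies F0--F4 at every hard pair $(n,m)$. In the strong setting it also
satisfies G.
\end{theorem}

The version for orbit closures is Theorem~\ref{tgeom}.

\section{Characterization by self-reduction} \label{sself}

\subsection{The function $E(X)$}

Let $\pi_{ij}X$ be obtained from $X$ by overwriting every column of block $i$
with $X_i^j$. Put $\pi_\sigma=\pi_{1,\sigma(1)}\cdots\pi_{n,\sigma(n)}$, and let
$\sigma_0$ be the constant function $1$.

\begin{lemma} \label{lE}
$E$ is the only polynomial $P\in\C[X]$ such that
\begin{align}
P(X)^k&=\prod_{j=1}^k P(\pi_{ij}X) \qquad (1\le i\le n), \label{e1}\\
P(\pi_{\sigma_0}X)&={\det}_{\sigma_0}(X)^{k^n}. \label{e2}
\end{align}
\end{lemma}

\proof We have $E(\pi_{ij}X)=\prod_{\sigma:\,\sigma(i)=j}\det_\sigma(X)^k$, so $E$
satisfies (\ref{e1}). All $k^n$ factors of $E(\pi_{\sigma_0}X)$ equal
$\det_{\sigma_0}(X)$, so $E$ satisfies (\ref{e2}).

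Let $P$ be any solution. Apply (\ref{e1}) once for each block, and then
(\ref{e2}) with $\pi_\sigma X$ in place of $X$. Since
$\pi_{\sigma_0}\pi_\sigma=\pi_\sigma$, this gives
\[ P(X)^{k^n}=\prod_\sigma P(\pi_\sigma X)=\prod_\sigma {\det}_\sigma(X)^{k^n}
=E(X)^{k^n}. \]
As $\C[X]$ is a domain, $P=\zeta E$ for a root of unity $\zeta$. By (\ref{e2}),
$\zeta=1$. \qed

\subsection{The permanent}

For $1\le i\le n$ and $0\le j\le i$, take the top-left $i\times i$ submatrix of
$X$, and set all but the first $j$ entries of its last row to zero. Let $X[i,j]$
be the block diagonal matrix formed by the result and the identity matrix of
order $n-i$. Let $X^{(j)}$ be $X$ with its $j$-th column moved to the end.

\begin{lemma} \label{lperm}
The permanent is the only polynomial $P\in\C[X]$ such that, for $2\le i\le n$ and
$1\le j\le i$,
\begin{align}
P(X[1,1])&=x_{11}, \qquad P(X[i,0])=0, \label{p1}\\
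P(X[i,j])&=P(X[i,j-1])+x_{ij}\,P(X^{(j)}[i-1,i-1]). \label{p2}
\end{align}
\end{lemma}

\proof The permanent satisfies (\ref{p1}), and (\ref{p2}) adds one term of its
expansion along row $i$. Conversely, by induction on $i$ and then on $j$, the
equations determine the polynomials $P(X[i,j])$. The last of these is
$P(X[n,n])=P(X)$. \qed

\subsection{The tests}

We call the equations of Lemma~\ref{lE} or \ref{lperm} the {\em tests} for $f$.
Moving all terms to the left, a test $T$ asks for the vanishing of a polynomial
\[ T[P](X)=g\big(X,P(L_1X),\ldots,P(L_rX)\big),\qquad r\le k+1. \]
We call the maps $L_1,\ldots,L_r$ its {\em queries}. There are $O(n^2)$ tests, and
they have the following properties.
\begin{description}
\item[T1:] Each $g$ has a circuit with constants $0,\pm1$ that can be constructed
in $\poly(n)$ time. For (\ref{e2}), use Fact~\ref{fdet}~(a) followed by $n$
successive $k$-th powers. For the permanent, each $g$ has a circuit of constant
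size.
\item[T2:] For each query $L$, every entry of $LX$ is $0$, $1$ or an entry of $X$.
The top-left entry of $LX$ is an entry of $X$.
\item[T3:] The identity map is a query of some test.
\end{description}

\section{Proofs of the flip theorems} \label{sproof}

\subsection{The obstructions}

Assume (D), for any of the problems and settings. Let $\cO_{n,m}=\{0,1\}^m$, and
read each $s\in\cO_{n,m}$ as an integer with $0\le s<2^m$. Define the invertible
affine map
\[ A_sX=2^mX+sJ, \]
where $J$ is the all-ones matrix of the same shape as $X$.

There is a fixed polynomial $M=M(n,m)$ such that
\begin{equation} \label{eclosure}
T[P](A_sX)\in\cC_M \qquad\mbox{for all } P\in\cC_m,\ s\in\cO_{n,m}
\mbox{ and tests } T.
\end{equation}
For circuits, connect $r$ copies of the circuit for $P$ to the circuit in T1. The
new constants have $O(m)$ bits. For determinants only the permanent is involved,
so $O(1)$ applications of Fact~\ref{fdet}~(b) suffice. The strong setting follows
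from the arithmetic one by taking limits, since $T[P](A_sX)$ depends continuously
on $P$. In the strong setting we take $M$ large enough that, for the same
reasons,
\begin{equation} \label{escale}
c\,P(A_sX)\in\cC_M \qquad\mbox{for all } c\in\C,\ P\in\cC_m,\ s\in\cO_{n,m}.
\end{equation}

Let $H$ be the hitting set for $\cC_M$ given by (D), and put
\[ S_{n,m}(s)=\{\,L(A_sh)\ :\ h\in H,\ L \mbox{ a query of some test}\,\}. \]
This set can be computed in $\poly(n,m)$ time.

\begin{prop} \label{pmain}
Let $P\in\cC_m$, $P\ne f$, and $s\in\cO_{n,m}$. Then $T[P](A_sh)\neq0$ for some
test $T$ and some $h\in H$. For any such $T$ and $h$, one of the points
$L_1(A_sh),\ldots,L_r(A_sh)$ queried by $T$ is a counterexample to $P$.
\end{prop}

\proof By Lemma~\ref{lE} or \ref{lperm}, some $T[P]$ is a nonzero polynomial.
Hence so is $T[P](A_sX)$, and by (\ref{eclosure}) it is nonzero at some $h\in H$.
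If $P$ agreed with $f$ at all the points queried by $T$, we would have
$T[P](A_sh)=T[f](A_sh)=0$. \qed

\medskip
Now let $(n,m)$ be a hard pair, so that the proposition applies to every
$P\in\cC_m$.

\medskip\noindent {\bf F0, F3, F4:} These are immediate from
$\cO_{n,m}=\{0,1\}^m$.

\medskip\noindent {\bf F1:} By the proposition, $S_{n,m}(s)$ is a global
obstruction set. To decode, try all pairs $(T,h)$ until $T[P](A_sh)\neq0$, and
output the at most $k+1$ points queried. By T1, this takes polynomial time in the
unit-cost model.

\medskip\noindent {\bf F2:} By T2, the top-left entry of every point of
$S_{n,m}(s)$ is congruent to $s$ modulo $2^m$. So the $2^m$ sets $S_{n,m}(s)$ are
pairwise disjoint.

\subsection{Proof of Theorem~\ref{tweak}}

It remains to count bit operations in the decoder and to derive (D) from (IW).

The decoder only has to decide whether the numbers $T[P](A_sh)$ vanish. For
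determinants these can be computed exactly in polynomial time. For circuits they
are given by circuits of polynomial bit size without variables, so deterministic
identity testing suffices. Under (IW), such a circuit is tested by running the
algorithm of Fact~\ref{frandom}~(a) with each string from
Fact~\ref{frandom}~(b) as its coins.

Finally, (IW) implies (D) by the usual argument, which we need only give for
circuits. Let $Q\in\cC_M$ be nonzero, in $N$ variables. Consider the boolean
circuit that reads a point $a\in\{0,\ldots,2^{M+2}-1\}^N$ followed by random
coins, and runs the algorithm of Fact~\ref{frandom}~(a) on the circuit for
$Q(a)$. Its size is at most some $u=\poly(N,M)$ independent of $Q$. Since
$\deg Q\le2^M$, the Schwartz--Zippel lemma \cite{schwartz} gives $Q(a)\ne0$ with
probability at least $3/4$. So the boolean circuit accepts with probability at
least $9/16$, and it accepts only if $Q(a)\ne0$. Hence the points $a$ read from
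the strings of Fact~\ref{frandom}~(b) form a hitting set. \qed

\subsection{Proof of Theorem~\ref{tarith}}

Only G remains, in the strong setting. We know from F1 that
$\psi_s(f)\notin\psi_s(\cC_m)$, so it is enough to show that $\psi_s(\cC_m)$ is
closed. Fix a norm on the finite dimensional space of polynomials of degree at
most $2^m$. Let $P_\nu\in\cC_m$ and $\psi_s(P_\nu)\to w$.

Suppose the $P_\nu$ are unbounded. Along a subsequence, $\|P_\nu\|\to\infty$ and
$P_\nu/\|P_\nu\|$ converges to some $Q$ of norm one. Then $\psi_s(Q)=0$. Since
$\cC_M$ is closed, (\ref{escale}) shows that the nonzero polynomial $Q(A_sX)$
lies in $\cC_M$. So $Q(A_sh)\ne0$ for some $h\in H$. But $A_sh\in S_{n,m}(s)$ by
T3, which contradicts $\psi_s(Q)=0$.

Thus the $P_\nu$ are bounded. A subsequence converges to some $P\in\cC_m$, and
$w=\psi_s(P)$. \qed

\section{Separators for orbit closures} \label{sgeom}

Let $Y=(z,X,W)$ be a list of $N$ variables, consisting of a homogenizing variable
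$z$, the entries of $X$, and further variables $W$. Let $V$ be the space of forms
of degree $d\ge\deg f$ in $Y$, and let $g\in V$ be nonzero. Put
\[ \hat\Delta=\overline{\{c\,g(BY): c\in\C,\ B\in GL_N(\C)\}}\subseteq V,
\qquad F=z^{d-\deg f}f(X)\in V. \]
The cone $\hat\Delta$ defines the orbit closure $\Delta\subseteq\mathbb{P}(V)$ of
$g$. We assume that $N=\poly(m)$ and that $g$ has a circuit of size $\poly(m)$.
This covers both cases of Theorem 9.2 in \cite{flip}. In the first, $f=\perm$ and
$g$ is the $m\times m$ determinant, with $m>n$. In the second, $f=E$ and $g$ is
the output of the generic circuit that defines the variety for the class $P$ in
\cite{GCT1}. The strong hardness conjectures give $F\notin\hat\Delta$ for small
$m$.

Since the theorem speaks of subvarieties, we need two textbook facts
\cite[Chapter 2]{mumford}. An orbit closure such as $\Delta$ is a projective
variety, and the image of a projective variety under a morphism to a projective
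space is Zariski closed.

\begin{theorem}[Flip, orbit closures] \label{tgeom}
Assume (D) for circuits in the strong setting, and suppose $F\notin\hat\Delta$.
Then there is an obstruction family satisfying F0--F4 and G, with $F$ and
$\hat\Delta$ in place of $f$ and $\cC_m$. For each obstruction $s$, the map
$\psi_s:V\to\C^l$, $l=\poly(n,m)$, given by evaluation on its global obstruction
set has these properties:
\begin{enumerate}
\item[(1)] it induces a morphism $\hat\psi_s:\Delta\to\mathbb{P}(\C^l)$;
\item[(2)] $\hat\psi_s(\Delta)$ is a closed subvariety of $\mathbb{P}(\C^l)$;
\item[(3)] $\psi_s(F)\neq0$, and the point it defines is not in
$\hat\psi_s(\Delta)$.
\end{enumerate}
\end{theorem}

In \cite{flip} the map $\psi_s$ evaluates only at points of the form $(1,a,0)$.
These cannot give (1): for the determinant and a variable $w$ in $W$, the form
$w^m$ lies in $\hat\Delta$ and vanishes at all of them. We therefore add a
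hitting set in all the variables.

\medskip
\proof Let $\cC$ refer to circuits in the strong setting. Choose $m'=\poly(m)$,
$m'\ge m$, so that $p(Y)$ and $p(1,X,0)$ lie in $\cC_{m'}$ for every
$p\in\hat\Delta$. This is possible for the forms $p=c\,g(BY)$, and it passes to
limits. The obstructions are the strings $s\in\{0,1\}^{m'}$. Let
$A'_sY=2^{m'}Y+(s,\ldots,s)$. As in (\ref{escale}), all the polynomials
$p(A'_sY)$ lie in $\cC_{M'}$ for some $M'=\poly(m)$. Take a hitting set
$H'\subseteq\Z^N$ for that class, and put
\[ \tilde S(s)=\{(1,a,0): a\in S_{n,m'}(s)\}\ \cup\ \{A'_sh: h\in H'\}. \]
Properties F0, F3 and F4 are again immediate. So is F2, because the coordinate
corresponding to the top-left entry of $X$ is congruent to $s$ modulo $2^{m'}$ at
every point of $\tilde S(s)$.

We claim that $p(1,X,0)\ne f$ for $p\in\hat\Delta$. Otherwise $p(z,X,0)$ and $F$
would be forms of degree $d$ that agree at $z=1$, and so would be equal. But
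$\hat\Delta$ is closed and stable under invertible linear substitutions, hence
under all linear substitutions. So it contains $p(z,X,0)$, whereas it does not
contain $F$. This proves the claim. Since $F(1,a,0)=f(a)$, Proposition~\ref{pmain}
and its decoder, applied to $p(1,X,0)$, now give F1. In particular,
\begin{equation} \label{esep}
\psi_s(F)\notin\psi_s(\hat\Delta).
\end{equation}

By the choice of $H'$, no nonzero $p\in\hat\Delta$ vanishes on $\tilde S(s)$. This
is (1), and (2) follows because $\Delta$ is projective. The set
$\psi_s(\hat\Delta)$ is the cone over $\hat\psi_s(\Delta)$, including the origin,
and so is closed. Hence (\ref{esep}) gives both (3) and G. \qed

\end{document}
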